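\documentclass[11pt]{amsart}
\usepackage{amssymb,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\F}{\mathbb F}
\newcommand{\ex}{\mathbb E}
\newcommand{\pr}{\mathbb P}
\renewcommand{\a}{\alpha}
\newcommand{\as}{\alpha^*}
\allowdisplaybreaks

\title{The Minimum Distance of Random Regular LDPC Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the binary code of length $n$ defined by a random system of parity checks in which each variable occurs in $d$ checks and each check contains $k$ variables, where $3\le d<k$. Gallager showed in 1963 that the minimum distance is at least $(\as-o(1))n$, where $\as$ is the relative weight at which the expected number of codewords starts to grow exponentially. Later second-moment arguments gave a matching upper bound only under numerically checked conditions, and only with a probability that does not tend to~1.

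We prove that Gallager's bound is tight with high probability for all $d$ and $k$. The minimum distance is $\as n+b\ln n$, for an explicit constant $b$, up to an error that is bounded in probability. At each relative weight between $\as$ and $1/2$ we also find the limit law of the number of codewords divided by its mean.
\end{abstract}

\maketitle

\section{Introduction}

A $(d,k)$-regular low-density parity-check (LDPC) code is the solution set of a system $Ax=0$ over $\F_2$ with $n$ variables and $m=dn/k$ equations, or checks. Every variable occurs in $d$ checks and every check contains $k$ variables. The support of a codeword is a set of columns of $A$ with zero sum, which is a \emph{critical set} in the sense of Kolchin~\cite{Kolchin}. The minimum distance $D$ is the size of a smallest nonempty critical set. It is also the least Hamming distance between two solutions of any solvable XORSAT instance with matrix $A$.

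We use the standard random model~\cite{RU}. Each variable has $d$ sockets, each check has $k$, and the two sets of $dn$ sockets are joined by a uniformly random perfect matching. An entry of $A$ is the number of matched pairs between a check and a variable, modulo~2. Throughout, $3\le d<k$ are fixed and $n\to\infty$ with $k\mid dn$. Let $Z_w$ be the number of codewords of weight $w$. We call $w$ \emph{admissible} if $dw$ is even; otherwise $Z_w=0$.

For admissible $w\sim\a n$, with $0<\a<1/2$, we have $\ex Z_w=\exp(ng(\a)+o(n))$, where
\begin{equation}\label{gdef}
g(\a)=\frac dk\,\inf_{t>0}\Bigl\{\ln\frac{(1+t)^k+(1-t)^k}2-k\a\ln t\Bigr\}-(d-1)H(\a)
\end{equation}
and $H$ is the entropy in nats. Gallager~\cite{Gallager} found this exponent for a closely related model; see \cite{LS,BM} for the present one. It has a single zero $\as=\as(d,k)$ in $(0,1/2)$, and a first-moment argument gives $D\ge(\as-o(1))n$ with high probability, that is, with probability tending to~1. The first moment does not say whether codewords of weight near $\as n$ exist. The average might be produced by rare codes, as is predicted to happen when the degrees are irregular~\cite{DMU}.

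For regular codes, the replica calculation of Di, Montanari and Urbanke~\cite{DMU} predicts that $g$ is also the typical exponent. The closest rigorous results we know are those of Rathi~\cite{Rathi} and of Barak and Burshtein~\cite{BB}, who computed the second moment of $Z_w$. Their conclusions depend on where a certain maximum is attained, which was checked numerically for particular parameters. For fixed degrees, they obtain a probability that stays below~1 as $n\to\infty$.

Our main result confirms the prediction for every pair of degrees.

\begin{theorem}\label{main}
Let $3\le d<k$. Then $D/n\to\as$ in probability. Moreover, if $w$ is admissible and $w/n\to\a\in(\as,1/2)$, then $n^{-1}\ln Z_w\to g(\a)$ in probability.
\end{theorem}

The proof gives much finer information. Put $\ell=k-1$. For $\a\in(0,1/2)$ define $\eta>0$ and $\rho$ by
\begin{equation}\label{eta}
\tanh\frac\eta2\,\tanh\frac{\ell\eta}2=\frac\a{1-\a},\qquad
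\rho=\frac{\sinh\eta}{\sinh\ell\eta}<\frac1\ell .
\end{equation}

\begin{theorem}\label{sharp}
Let $3\le d<k$.
\begin{enumerate}
\item[(a)] The sequence $D-\as n-\dfrac{\ln n}{2g'(\as)}$ is bounded in probability.
\item[(b)] Suppose that $w$ is admissible, $w/n\to\a\in[\as,1/2)$, and $\ex Z_w\to\infty$. Then $Z_w/\ex Z_w$ converges in distribution to the almost surely positive variable
\[
W=\prod_{j\ge1}(1+\rho^j)^{P_j}e^{-\lambda_j\rho^j},\qquad
\lambda_j=\frac{((d-1)\ell)^j}{2j},
\]
where the $P_j$ are independent Poisson variables with means $\lambda_j$.
\end{enumerate}
\end{theorem}

For the $(3,6)$-regular code, $\as\approx0.0227$ and the coefficient of $\ln n$ is about $1.05$. Theorems~\ref{main} and~\ref{sharp}(a) also hold for a uniformly random 0--1 matrix with column sums $d$ and row sums $k$, and for Gallager's original ensemble (Remarks~\ref{simple} and~\ref{layered}). When $k$ is even, $Z_{n-w}=Z_w$, so the results extend to relative weights above $1/2$. We do not treat those weights for odd $k$, nor the value $\a=1/2$.

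The method comes from Pittel and Sorkin's determination of the $k$-XORSAT threshold~\cite{PS}. They replace a second moment by a first-moment count of critical sets, and they bound that count with generating functions and freely chosen Chernoff parameters. The resulting optimization has a number of variables that does not grow with $k$. In our problem, a pair of codewords is one solution with values in $\F_2^2$, and its Chernoff bound has two parameters. We choose coordinates in which convolution merely rescales these parameters. One can then show, for all degrees and without computer assistance, that a dominant pair is either uncorrelated or identical. This is Lemma~\ref{key}, the main new ingredient.

\subsection*{Other related work}
The dimension of a random LDPC code is better understood than its distance; see Miller and Cohen~\cite{MC} and Coja-Oghlan, Erg\"ur, Gao, Hetterich and Rolvien~\cite{CEGHR}. Mora and M\'ezard~\cite{MM} used the cavity method to study distances between solutions of random XORSAT.

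We pass from a second moment to a high-probability statement by the small subgraph conditioning method of Robinson and Wormald~\cite{RW}, in the form given by Janson~\cite{Janson}. Cooper, Frieze, Molloy and Reed~\cite{CFMR} used this route for perfect matchings in regular hypergraphs, and Panagiotou and Pasch~\cite{PP} used it for regular occupation problems. In those problems too, the contest is between uncorrelated and identical pairs.

\subsection*{Outline}
Section~\ref{background} introduces the generating functions and states two standard tools. Section~\ref{spaces} studies the model conditioned on a given codeword. Section~\ref{counting} computes the first two moments and deduces Theorem~\ref{main} from Lemma~\ref{key}, which is proved in Section~\ref{analysis}. Section~\ref{precise} completes the proof of Theorem~\ref{sharp}.

\section{Proof background}\label{background}

Let $\Gamma$ be $\F_2$ or $\F_2^2$. The \emph{type} of a vector in $\Gamma^n$ is the empirical distribution of its entries.

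\begin{remark}\label{pairs}
Let $\a=w/n$. Then $Z_w^2$ is the number of solutions of $Ax=0$ in $(\F_2^2)^n$ whose type has the form
\[
\mu_\beta=(\mu_{00},\mu_{01},\mu_{10},\mu_{11})=(1-2\a+\beta,\ \a-\beta,\ \a-\beta,\ \beta),
\qquad 0\le\beta\le\a .
\]
\end{remark}

Indeed, the two components of such a solution are codewords of weight $w$ with $\beta n$ ones in common. So one formula will give both moments.

For weights $z\colon\Gamma\to[0,\infty)$, the generating function of a single check is
\begin{equation}\label{Phi}
\Phi(z)=\sum_{a_1+\dots+a_k=0}z_{a_1}\cdots z_{a_k}=(z^{*k})_0=\frac1{|\Gamma|}\sum_\chi\hat z(\chi)^k .
\end{equation}
Here $*$ denotes convolution, $\chi$ runs over the characters of $\Gamma$, and $\hat z(\chi)=\sum_az_a\chi(a)$. Let $\pi_z$ be the law on zero-sum $k$-tuples with probabilities proportional to $z_{a_1}\cdots z_{a_k}$. Each coordinate of $\pi_z$ has the marginal
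\begin{equation}\label{marginal}
\mu_a=z_a\,(z^{*\ell})_a/\Phi(z).
\end{equation}
For a probability vector $\mu$ on $\Gamma$, set
\begin{equation}\label{hG}
h(\mu)=\inf_{z>0}\Bigl\{\ln\Phi(z)-k\sum_a\mu_a\ln z_a\Bigr\},\qquad
G(\mu)=\frac dk\,h(\mu)-(d-1)H(\mu).
\end{equation}
The expression in braces is convex in $(\ln z_a)$, and its gradient vanishes exactly when \eqref{marginal} holds. Hence any positive $z$ satisfying \eqref{marginal} attains the infimum. Also, $h$ is an infimum of affine functions of $\mu$, so $G$ is upper semicontinuous. We allow the value $-\infty$.

For $\Gamma=\F_2$ we have $G(1-\a,\a)=g(\a)$. Take $s=e^{-\eta}$ and $p=\bigl(\frac{1+s}2,\frac{1-s}2\bigr)$, and write $\pi=\pi_p$. Then $\Phi(p)=(1+s^k)/2$, and the marginal of $\pi$ is given by
\begin{equation}\label{alphas}
\a=\frac{(1-s)(1-s^\ell)}{2(1+s^k)},\qquad 1-\a=\frac{(1+s)(1+s^\ell)}{2(1+s^k)} .
\end{equation}
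This agrees with \eqref{eta}, so $p$ attains the infimum for $g(\a)$. Write $V=\a(1-\a)$. Under $\pi$, two given coordinates both equal 1 with probability $p_1^2(1+s^{k-2})/(1+s^k)$. It follows that their correlation coefficient is $s^{\ell-1}(1-s^2)/(1-s^{2\ell})=\rho$.

The next fact goes back to Gallager~\cite{Gallager}.

\begin{remark}\label{gshape}
The function $g$ has exactly one zero $\as$ in $(0,1/2)$. It is negative on $(0,\as)$ and positive on $(\as,1/2)$, and $g'(\as)>0$.
\end{remark}

\begin{proof}
As $\eta$ increases from 0 to $\infty$, $\a$ increases from 0 to $1/2$. Since $p$ attains the infimum,
\[
g'(\a)=d\ln\frac{p_0}{p_1}-(d-1)\ln\frac{1-\a}\a=\ln\coth\frac\eta2-(d-1)\ln\coth\frac{\ell\eta}2 .
\]
The derivative of this with respect to $\eta$ has the sign of $(d-1)\ell\rho-1$, and $\ell\rho$ decreases from 1 to 0. Thus $g'$ first rises from $-\infty$ and then falls to the limit 0. So it changes sign once, from negative to positive. Finally, $g(0+)=0$ and $g(\frac12-)=(1-d/k)\ln2>0$.
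\end{proof}

We use two known results. The first is the lattice local limit theorem (see \cite{BR}). Fix a finite set $\Xi\subset\mathbb Z^t$ containing 0 and generating a lattice of finite index $\iota$. Consider $m$ independent samples from a law with support $\Xi$ and covariance matrix $\Sigma$. If the mean of their sum lies in that lattice, then
\begin{equation}\label{LLT}
\pr(\text{the sum equals its mean})=(1+o(1))\,\iota\,(2\pi m)^{-t/2}(\det\Sigma)^{-1/2},
\end{equation}
uniformly over compact sets of such laws.

The second is small subgraph conditioning. We write $(x)_i$ for the falling factorial.

\begin{theorem}[{Janson \cite[Theorem 1 and Lemma 1]{Janson}}]\label{SSC}
For each $n$, let $Y\ge0$ be a random variable with $\ex Y>0$, and let $N_1,N_2,\dots$ be nonnegative integer variables on the same space. Let $\lambda_j>0$ and $\delta_j>-1$ be constants. Suppose that for all fixed $t$ and $i_1,\dots,i_t$,
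\[
\ex\prod_{j\le t}(N_j)_{i_j}\to\prod_{j\le t}\lambda_j^{i_j},\qquad
\frac{\ex\bigl[Y\prod_{j\le t}(N_j)_{i_j}\bigr]}{\ex Y}\to\prod_{j\le t}\bigl(\lambda_j(1+\delta_j)\bigr)^{i_j}.
\]
Suppose also that $\ex Y^2/(\ex Y)^2\to\exp(\sum_j\lambda_j\delta_j^2)<\infty$. Then $Y/\ex Y$ converges in distribution to $\prod_j(1+\delta_j)^{P_j}e^{-\lambda_j\delta_j}$, where the $P_j$ are independent Poisson variables with means $\lambda_j$. This limit is almost surely positive.
\end{theorem}

\section{Probability spaces}\label{spaces}

Fix a vector $x\in\F_2^n$ of admissible weight $w$. The \emph{planted model} is the random matching conditioned on $Ax=0$; we denote expectation in it by $\ex_x$. By symmetry, $\ex[Z_wN]=\ex Z_w\cdot\ex_xN$ whenever $N$ is invariant under renaming the variables.

Label each socket of a variable with that variable's value, and give each check socket the label of its partner. The planted model can then be generated in two steps:
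\begin{enumerate}
\item[(i)] Choose uniformly a labeling of the check sockets that has $dw$ ones in all and an even number in each check.
\item[(ii)] Choose a uniformly random matching that preserves labels.
\end{enumerate}
The labeling in (i) has the law of $m$ independent samples from $\pi$, taken at $\a=w/n$, conditioned on containing $dw$ ones.

We first exclude small critical sets in both models.

\begin{lemma}\label{small}
For all sufficiently small $\delta>0$ we have $\sum_{1\le w\le\delta n}\ex Z_w=o(1)$.

Suppose that $w/n\to\a\in(0,1/2)$ and that $\delta$ is sufficiently small in terms of $\a$. Then, in the planted model, the expected number of codewords $y\ne x$ of weight $w$ sharing at least $w-\delta n$ ones with $x$ is $o(1)$.
\end{lemma}

\begin{proof}
A set of $2i$ check sockets that meets every check evenly splits into $i$ pairs, each lying inside a check. There are at most $dkn$ such pairs, and so at most $\binom{dkn}i$ such sets. For admissible $w$ this gives
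\[
\ex Z_w\le\binom nw\binom{dkn}{dw/2}\binom{dn}{dw}^{-1}\le\bigl(K(w/n)^{d/2-1}\bigr)^w,
\]
with $K$ a constant.

For the second statement, suppose $y$ shares $w-i$ ones with $x$. Then $x+y$ is a codeword with $i$ ones inside the support of $x$ and $i$ outside it. Condition on step (i). The expected number of such words is at most
\[
\binom wi\binom{n-w}i\binom{dkn}{di}\binom{dw}{di}^{-1}\binom{d(n-w)}{di}^{-1}
\le\bigl(K'(i/n)^{d-2}\bigr)^i,
\]
where $K'$ depends also on $\a$.

For small $\delta$, the two bounds are at most $2^{-w}$ and $2^{-i}$ in the relevant ranges. Since $d\ge3$, each tends to 0 when $w$ or $i$ is fixed. Dominated convergence finishes the proof.
\end{proof}

The matching defines a bipartite multigraph on the variables and checks. Let $N_j$ count its cycles with $j$ variables and $j$ checks, so that $N_1$ counts pairs of parallel edges.

\begin{lemma}\label{cycles}
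Let $w$ be admissible with $w/n\to\a\in(0,1/2)$. Then the first two hypotheses of Theorem~\ref{SSC} hold for $Y=Z_w$, with $\lambda_j=((d-1)\ell)^j/(2j)$ and $\delta_j=\rho^j$.
\end{lemma}

\begin{proof}
Consider the planted model, and put $\a_1=\a$ and $\a_0=1-\a$. By \eqref{LLT}, the event conditioned on in (i) has probability $\Theta(n^{-1/2})$. Hoeffding's inequality therefore shows that the empirical law of the labelings of the checks converges in probability to $\pi$.

Let $Q_{bb'}$ be the probability under $\pi$ that the second coordinate is $b'$, given that the first is $b$. The matrix $Q$ has eigenvalues 1 and $\rho$.

Condition on the labeling, and count rooted, oriented cycles whose variables have values $b_1,\dots,b_j$, with indices taken cyclically.
\begin{itemize}
\item The $i$th variable and its ordered pair of sockets can be chosen in $(1+o(1))n\a_{b_i}d(d-1)$ ways.
\item The following check and its ordered pair of sockets can be chosen in $(1+o(1))mk\ell\,\a_{b_i}Q_{b_ib_{i+1}}$ ways.
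\item The $2j$ required pairs are all matched with probability $(1+o(1))\prod_i(dn\a_{b_i})^{-2}$.
\end{itemize}
Since $mk=dn$, the conditional mean of $N_j$ converges in probability to
\[
\frac{((d-1)\ell)^j}{2j}\operatorname{tr}Q^j=\lambda_j(1+\rho^j).
\]

A joint factorial moment counts tuples of distinct cycles. For vertex-disjoint cycles the calculation factorizes. In any other tuple the union has more edges than vertices, so these tuples contribute $O(1/n)$. The conditional moments are bounded uniformly over labelings, and we may average over step (i). This proves the second hypothesis. The same count without labels proves the first.
\end{proof}

\section{Counting critical sets, and the main result}\label{counting}

Let $Z(\mu)$ be the number of solutions of $Ax=0$ in $\Gamma^n$ of type $\mu$. We write $\binom n{n\mu}$ for the multinomial coefficient.

\begin{lemma}\label{count}
Uniformly over types, $\ex Z(\mu)\le n^{O(1)}e^{nG(\mu)}$. Uniformly for admissible $w$ with $\a=w/n$ in a compact subset of $(0,1/2)$,
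\begin{equation}\label{first}
\ex Z_w=(1+o(1))\,\frac{2\sqrt d}{\sqrt{2\pi m\varsigma^2}}\,e^{ng(\a)},
\end{equation}
where $\varsigma^2$ is the variance of the number of ones under $\pi$.
\end{lemma}

\begin{proof}
A fixed vector of type $\mu$ induces a uniformly random labeling of the check sockets of type $\mu$. Hence
\begin{equation}\label{exact}
\ex Z(\mu)=\binom n{n\mu}\binom{dn}{dn\mu}^{-1}[z^{dn\mu}]\,\Phi(z)^m .
\end{equation}
For every positive $z$, the coefficient is at most $\Phi(z)^m\prod_az_a^{-dn\mu_a}$. It is therefore at most $e^{mh(\mu)}$, and Stirling's formula gives the first statement.

If a positive $z$ satisfies \eqref{marginal}, the coefficient equals $e^{mh(\mu)}$ times the probability that $m$ independent samples from $\pi_z$ have combined type $\mu$. For $\mu$ bounded away from the boundary, the ratio of multinomials in \eqref{exact} is
\[
(1+o(1))\,d^{(|\Gamma|-1)/2}e^{-(d-1)nH(\mu)}.
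\]
Now \eqref{first} follows from \eqref{LLT}, with $t=1$ and $\iota=2$.
\end{proof}

For given $\a$, define
\[
f(\beta)=G(\mu_\beta),\qquad 0\le\beta\le\a .
\]
At $\beta=\a^2$ the weights $p\otimes p$ satisfy \eqref{marginal}, so $f(\a^2)=2g(\a)$. The next lemma says that no other overlap competes with this one, except possibly the overlap of a codeword with itself.

\begin{lemma}\label{key}
Let $3\le d<k$ and $\a\in[\as,1/2)$. Then $f(\beta)<2g(\a)$ for every $\beta\in[0,\a)$ other than $\a^2$.
\end{lemma}

\begin{proof}
We have $g(\a)\ge0$ by Remark~\ref{gshape}. Claim~\ref{above} therefore covers $\a^2<\beta<\a$, and Claim~\ref{below} covers $0\le\beta<\a^2$.
\end{proof}

\begin{corollary}\label{second}
Under the hypotheses of Theorem~\ref{sharp}(b),
\[
\frac{\ex Z_w^2}{(\ex Z_w)^2}\longrightarrow\bigl(1-(d-1)\ell\rho^2\bigr)^{-1/2}.
\]
\end{corollary}

\begin{proof}
By \eqref{eta} we have $(d-1)\ell\rho^2<(d-1)/\ell<1$. In this proof, $\a$ and the quantities depending on it are evaluated at $w/n$. Fix a small $\delta>0$. By Remark~\ref{pairs}, $\ex Z_w^2=\sum_\beta\ex Z(\mu_\beta)$, where $\beta n$ runs over the integers from 0 to $w$. We split the sum into three ranges.

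\smallskip\noindent\textbf{The range $\beta\ge\a-\delta$.}
By Lemma~\ref{small}, these terms sum to $(1+o(1))\ex Z_w$. This is $o((\ex Z_w)^2)$, because $\ex Z_w\to\infty$.

\smallskip\noindent\textbf{The range $\beta<\a-\delta$, $|\beta-\a^2|>\delta$.}
Apply Lemma~\ref{key} at the limiting value of $w/n$. Upper semicontinuity and compactness give an $\varepsilon>0$ such that $f(\beta)\le2g(\a)-\varepsilon$ throughout this range, for large $n$. By Lemma~\ref{count}, the contribution is an exponentially small fraction of $(\ex Z_w)^2$.

\smallskip\noindent\textbf{The range $|\beta-\a^2|\le\delta$.}
View a zero-sum $k$-tuple in $\F_2^2$ as a pair $X,Y$ of even subsets of $[k]$. The vectors $(|X|,|Y|,|X\cap Y|)$ include $(2,0,0)$, $(0,2,0)$ and $(2,2,1)$. They therefore generate $2\mathbb Z\times2\mathbb Z\times\mathbb Z$, which has index 4, and their covariance matrix is nonsingular.

By the inverse function theorem, for small $\delta$ there are positive weights $z$, smooth in $(\a,\beta)$, that satisfy \eqref{marginal} for $\mu_\beta$. Let $\Sigma_\beta$ be the corresponding covariance matrix. Combining \eqref{exact}, \eqref{LLT} and \eqref{first},
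\begin{equation}\label{term}
\frac{\ex Z(\mu_\beta)}{(\ex Z_w)^2}=(1+o(1))\,\frac{\sqrt d\,\varsigma^2}{\sqrt{2\pi m\det\Sigma_\beta}}\;e^{n(f(\beta)-2g(\a))}.
\end{equation}

At $\beta=\a^2$, the sets $X$ and $Y$ are independent, each with law $\pi$. In terms of indicators, put $U=\sum_i(X_i-\a)(Y_i-\a)$. Then $U$ differs from $|X\cap Y|$ by an affine function of $|X|$ and $|Y|$, and it is uncorrelated with both. Its variance is
\[
\sum_{i,i'}\operatorname{Cov}(X_i,X_{i'})^2=kV^2(1+\ell\rho^2).
\]
Hence $\det\Sigma_{\a^2}=\varsigma^4\operatorname{Var}U$, and the prefactor in \eqref{term} at this point is $\bigl(2\pi nV^2(1+\ell\rho^2)\bigr)^{-1/2}$.

At the same point, the first derivatives of $h(\mu_\beta)$ and $H(\mu_\beta)$ vanish, since $z$ and $\mu$ are both products. By Legendre duality, the second derivative of $h(\mu_\beta)$ is $-k^2(\Sigma_{\a^2}^{-1})_{33}=-k^2/\operatorname{Var}U$. The second derivative of $H(\mu_\beta)$ is $-1/V^2$. Therefore
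\[
f'(\a^2)=0,\qquad
f''(\a^2)=\frac{d-1}{V^2}-\frac d{V^2(1+\ell\rho^2)}=-\frac{1-(d-1)\ell\rho^2}{V^2(1+\ell\rho^2)}<0 .
\]
For small $\delta$, $f''$ is bounded above by a negative constant on the whole range. Summing \eqref{term} by Laplace's method multiplies the prefactor by $(1+o(1))\sqrt{2\pi n/|f''(\a^2)|}$, which gives the stated limit.
\end{proof}

\begin{corollary}\label{law}
The conclusion of Theorem~\ref{sharp}(b) holds. In particular, under its hypotheses, $Z_w>0$ with high probability.
\end{corollary}

\begin{proof}
We have $\sum_j\lambda_j\rho^{2j}=-\frac12\ln\bigl(1-(d-1)\ell\rho^2\bigr)$. So Lemma~\ref{cycles} and Corollary~\ref{second} supply all the hypotheses of Theorem~\ref{SSC}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\varepsilon>0$. Lemmas~\ref{small} and~\ref{count}, together with Remark~\ref{gshape}, give
\begin{equation}\label{lower}
\sum_{1\le w\le(\as-\varepsilon)n}\ex Z_w=o(1).
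\end{equation}
Thus $D>(\as-\varepsilon)n$ with high probability.

If $w/n\to\a\in(\as,1/2)$, then $\ex Z_w\to\infty$ by \eqref{first}. Corollary~\ref{law} shows that $\ln(Z_w/\ex Z_w)$ is bounded in probability, which proves the second assertion. Taking $\a$ close to $\as$ gives the upper bound on $D$.
\end{proof}

\section{Analysis of the function $f$ to prove Lemma~\ref{key}}\label{analysis}

The two sides of $\a^2$ need different treatments. For $\beta>\a^2$, the exponent returns to the value $g(\a)$ as $\beta\to\a$. When $\a=\as$ this ties with $f(\a^2)$, so there is no slack at either end. On this side we follow the optimal Chernoff parameters and show that $f$ has no interior maximum. For $\beta<\a^2$, one explicit choice of parameters is enough.

Both arguments use the function
\[
\varphi(t)=\ell\coth\ell t-\coth t=\frac{d}{dt}\ln\frac{\sinh\ell t}{\sinh t}.
\]

\begin{claim}\label{phi}
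For all $t>0$ we have $\varphi(t)\ge\frac23(k-2)\tanh(kt/2)$.
\end{claim}

\begin{proof}
Put $a=kt$ and $b=(k-2)t$, and let $L(y)=\coth y-1/y$. The addition formulas and Cauchy's mean value theorem give
\[
\frac{\varphi(t)}{k-2}=a\,\frac{a^{-1}\sinh a-b^{-1}\sinh b}{\cosh a-\cosh b}=a\,\frac{L(y)}y
\]
for some $y\in(b,a)$. The function $L(y)/y=\sum_{j\ge1}2/(y^2+j^2\pi^2)$ is decreasing, so the right side is at least $L(a)$. Finally, $L(a)\ge\frac23\tanh(a/2)$ is equivalent to $a\cosh a+2a\ge3\sinh a$, which holds coefficient by coefficient in the Taylor series.
\end{proof}

For $u,v\ge0$, consider the weights
\[
z(u,v)=\tfrac12\bigl(\cosh u+e^{-v},\ \sinh u,\ \sinh u,\ \cosh u-e^{-v}\bigr).
\]
Their Fourier coefficients are $e^u,e^{-v},e^{-v},e^{-u}$. Consequently
\[
z(u,v)^{*j}=z(ju,jv),\qquad \Phi(z(u,v))=\tfrac12\bigl(\cosh ku+e^{-kv}\bigr).
\]
Write $\xi=e^{-v}$, $C_j=\cosh ju$ and $S_j=\sinh ju$. The marginal \eqref{marginal} has $\mu_{01}=\mu_{10}$ and
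\[
\mu_{00}-\mu_{11}=M(u,v):=\frac{\xi C_\ell+\xi^\ell C_1}{C_k+\xi^k}.
\]
It has the form $\mu_\beta$ exactly when $M(u,v)=1-2\a$. Now $z(\eta,0)$ is proportional to $p\otimes p$, and $z(0,\eta)=(p_0,0,0,p_1)$. So $M(\eta,0)=M(0,\eta)=1-2\a$.

\begin{claim}\label{curve}
The equation $M(u,v)=1-2\a$ defines a smooth function $u=u(v)>0$ on $0<v<\eta$, with $u(0+)=\eta$ and $u(\eta-)=0$. It satisfies
\[
\sigma:=-u'(v)\ge\tanh(ku/2).
\]
\end{claim}

\begin{proof}
Differentiation gives
\begin{align*}
-(C_k+\xi^k)^2M_v&=\ell\xi^\ell(C_1C_k-\xi^2C_\ell)+\xi(C_\ell C_k-\xi^{2\ell}C_1),\\
-(C_k+\xi^k)^2M_u&=\ell\xi S_1+\ell\xi^\ell(C_1S_k-\xi^2S_\ell)+\xi^\ell S_\ell+\xi(C_\ell S_k-\xi^{2\ell}S_1).
\end{align*}
Both are positive for $u>0$, since $\xi\le1$. For $0<v<\eta$ we have $M(0,v)>1-2\a>M(\eta,v)$, the first inequality because $\a$ increases with $\eta$. So $u(v)$ exists and is unique and smooth, and $\sigma=M_v/M_u$. The limits at the endpoints follow from continuity and strict monotonicity.

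Let $T=\tanh(ku/2)$. Then $C_k-TS_k=1$, and
\[
C_1-TS_1=C_\ell-TS_\ell=M_0:=\frac{\cosh((k-2)u/2)}{\cosh(ku/2)}>0 .
\]
By these identities, the first expression above minus $T$ times the second equals
\[
M_0\bigl[\ell\xi^\ell(1-\xi^2)+\xi(1-\xi^{2\ell})\bigr]+T(\xi-\xi^\ell)(S_\ell-\ell S_1).
\]
Every term is nonnegative, so $\sigma\ge T$.
\end{proof}

\begin{claim}\label{above}
For $0<\a<1/2$ and $\a^2<\beta<\a$, we have $f(\beta)<\max\{2g(\a),g(\a)\}$.
\end{claim}

\begin{proof}
We move along the curve of Claim~\ref{curve}, with primes on $J_j$ denoting derivatives in $v$. For $j\in\{1,\ell\}$, let $J_j$ be the value of $\ln\bigl(z_{00}z_{11}/(z_{01}z_{10})\bigr)$ at $z=z(ju,jv)$. Then
\begin{gather}
J_j=\ln\Bigl(1+\frac{1-e^{-2jv}}{\sinh^2ju}\Bigr)>0,\qquad J_j'=(1-e^{-J_j})\,R_j,\label{Jprime}\\
R_j:=j\bigl(\coth jv-1+2\sigma\coth ju\bigr)>0.\notag
\end{gather}
By \eqref{marginal}, the same log odds ratio for $\mu_\beta$ is $J_1+J_\ell$. This increases from 0 to $\infty$ along the curve. Hence $\beta$ increases smoothly from $\a^2$ to $\a$.

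Since $z(u,v)$ attains the infimum in \eqref{hG},
\begin{equation}\label{fprime}
f'(\beta)=-dJ_1+(d-1)(J_1+J_\ell)=(d-1)J_\ell-J_1 .
\end{equation}
At one end of the curve, $f$ tends to $2g(\a)$. At the other it tends to $g(\a)$, because $z\to(p_0,0,0,p_1)$ and $\mu_{01}\ln z_{01}=O(u^2\ln(1/u))\to0$. It is therefore enough to prove that \eqref{fprime} has positive derivative at each of its zeros. Then $f$ has no interior local maximum, and the claim follows.

Suppose, then, that $J_1=(d-1)J_\ell$. The function $c\mapsto c(1-e^{-J_1/c})$ is increasing and $d-1\ge2$, so
\[
\frac{(d-1)(1-e^{-J_\ell})}{1-e^{-J_1}}\ge\frac{2(1-e^{-J_1/2})}{1-e^{-J_1}}=1+\theta,\qquad
\theta:=\tanh\frac{J_1}4 .
\]
In view of \eqref{Jprime}, it suffices to show that $\theta R_\ell+R_\ell-R_1>0$.

Put $t=ku/2$. By Claims~\ref{phi} and~\ref{curve},
\[
R_\ell-R_1=\varphi(v)-(k-2)+2\sigma\varphi(u)\ge-(k-2)\bigl(1-\tfrac43\tanh^2t\bigr).
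\]
So our task is to prove
\begin{equation}\label{goal}
\theta R_\ell>(k-2)\bigl(1-\tfrac43\tanh^2t\bigr).
\end{equation}

\smallskip\noindent\textbf{The left side of \eqref{goal}.}
Concavity of $\tanh$ gives $\sigma\ge\tanh(ku/2)\ge\frac k{2\ell}\tanh\ell u$. With $P=1-e^{-2v}$, it follows that
\[
R_\ell\ge\ell\coth\ell v+1\ge\max\{k,\ \coth v+1\}=\max\{k,\ 2/P\}.
\]
From the formula for $J_1$,
\[
\theta=\frac{\sqrt{S_1^2+P}-S_1}{\sqrt{S_1^2+P}+S_1}=\frac P{\bigl(\sqrt{S_1^2+P}+S_1\bigr)^2}.
\]
For fixed $S_1$, this increases with $P$, while $\theta/P$ decreases. Thus $\theta\max\{k,2/P\}$ is smallest at $P=2/k$. With $y=S_1\sqrt{k/2}$, we obtain
\[
\theta R_\ell\ge k\bigl(\sqrt{1+y^2}+y\bigr)^{-2}\ge ke^{-2y}.
\]
By the arithmetic--geometric mean inequality, $2y\le2/k+k^2S_1^2/4$. Since $k\ge4$, we also have $\frac k2S_1=\frac k2\sinh\frac{2t}k\le2\sinh\frac t2$. Finally, $ke^{-2/k}>k-2$. Together these give
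\[
\theta R_\ell>(k-2)\exp\bigl(-4\sinh^2\tfrac t2\bigr)=(k-2)\,e^{-2(\cosh t-1)} .
\]

\smallskip\noindent\textbf{The right side of \eqref{goal}.}
With $c=\cosh t$ we have $1-\frac43\tanh^2t=(4-c^2)/(3c^2)$, which is nonpositive for $c\ge2$. On $[1,2)$ its logarithm starts at 0 and has derivative $-8/(c(4-c^2))$. This derivative is less than $-2$, because $c(4-c^2)\le16/(3\sqrt3)<4$. Hence
\[
1-\tfrac43\tanh^2t\le e^{-2(\cosh t-1)},
\]
and \eqref{goal} follows.
\end{proof}

We turn to negatively correlated pairs. Write $\beta=\a^2-rV$. The range $0\le\beta<\a^2$ becomes
\begin{equation}\label{rrange}
0<r\le\frac\a{1-\a}=\tanh\frac\eta2\,\tanh\frac{\ell\eta}2<\frac{1-s}{1+s}.
\end{equation}
Let $I(r)=2H(\a)-H(\mu_\beta)$ be the mutual information of $\mu_\beta$.

\begin{claim}\label{info}
For $r$ as in \eqref{rrange},
\[
\ln\Bigl(1+\max\Bigl\{\frac{kr^2}{2\ell},\ r^k\Bigr\}\Bigr)<\frac k\ell\,I(r).
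\]
\end{claim}

\begin{proof}
We have $I(0)=I'(0)=0$. With $b=\frac\a{1-\a}+\frac{1-\a}\a\ge2$, in the interior of the range,
\[
I''(r)=V^2\sum_a\frac1{\mu_a}=\frac{1-r}{(1+r)(1-br+r^2)}\ge\frac1{1-r^2}.
\]
Integrating twice gives
\[
I(r)\ge\sum_{j\ge1}a_jr^{2j},\qquad a_j=\frac1{2j(2j-1)},\qquad\sum_{j\ge1}a_j=\ln2 .
\]
In particular $I(r)\ge r^2/2$, which deals with the first term of the maximum.

For the second term, let $q=\lfloor k/2\rfloor$ and $B=\sum_{j\le q}a_j$. Since $a_j\le1/(4j(j-1))$ for $j\ge2$, we have $B\ge\ln2-1/(4q)$. Also $k/(4q)\le5/8<\ln2$. Hence $B>(\ell/k)\ln2$.

The probability weights $a_j/B$, $j\le q$, put mass more than $0.72$ on $j=1$. So the mean of $2j$ under them is at most $1.44+0.28k\le2k/3$. Jensen's inequality gives
\[
I(r)\ge Br^{2k/3}>\frac\ell k\,r^{2k/3}\ln2 .
\]
It remains to note that $\ln(1+x)\le x^{2/3}\ln2$ for $0<x\le1$. Indeed, $x^{-2/3}\ln(1+x)$ is increasing there, because $(1+x)\ln(1+x)/x\le2\ln2<3/2$.
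\end{proof}

\begin{claim}\label{below}
For $0<\a<1/2$ and $0\le\beta<\a^2$, we have $f(\beta)<2g(\a)$.
\end{claim}

\begin{proof}
Put $\psi(a)=(a-\a)/\sqrt V$ for $a\in\{0,1\}$. The density of $\mu_\beta$ with respect to $\mu_{\a^2}$ is $1-r\psi(a)\psi(a')$. We use the Chernoff parameters
\[
z_{aa'}=p_ap_{a'}\bigl(1-r\psi(a)\psi(a')\bigr).
\]
When $\beta=0$ we have $z_{11}=\mu_{11}=0$, and this choice is a limit of positive ones. Substitution in \eqref{hG} gives
\[
f(\beta)-2g(\a)\le\frac dk\ln E-I(r),\qquad E:=\frac{\Phi(z)}{\Phi(p)^2}.
\]
Since $d\le\ell$, Claim~\ref{info} reduces the problem to showing that
\begin{equation}\label{Egoal}
E\le1+\max\bigl\{kr^2/(2\ell),\ r^k\bigr\}.
\end{equation}

Let $\zeta^2=(1-s^2)/(1-s^{2\ell})\le1$, so that $\zeta^2s^{\ell-1}=\rho$. By \eqref{alphas}, the Fourier coefficients of $a\mapsto p_a\psi(a)$ are $\zeta s^\ell$ and $-\zeta$. Those of $p$ are 1 and $s$. With $y=r\zeta^2$, formula \eqref{Phi} gives
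\begin{equation}\label{E}
E=E(y)=\frac{(1-ys^{2\ell})^k+2(s+ys^\ell)^k+(s^2-y)^k}{(1+s^k)^2}.
\end{equation}

\smallskip\noindent\textbf{Case $y\le2s^2$.}
Regard \eqref{E} as a polynomial in $y$. It satisfies $E(0)=1$ and $E'(0)=0$. For $0\le y_1\le y$ we have $|s^2-y_1|\le s^2$ and $y_1s^{\ell-1}\le r\rho\le r/\ell$. Therefore
\[
E''(y_1)\le k\ell\,\frac{s^{4\ell}+2s^{3\ell-1}e^r+s^{2\ell-2}}{(1+s^k)^2}\le k\ell\,s^{2\ell-2}e^r ,
\]
and Taylor's theorem gives
\[
E\le1+\frac{kr^2}{2\ell}\,(\ell\rho)^2e^r .
\]
By Claim~\ref{phi} and $k\ge4$,
\[
-2\ln(\ell\rho)=2\int_0^\eta\varphi(t)\,dt\ge\frac{8(k-2)}{3k}\ln\cosh\frac{k\eta}2\ge\ln\cosh\frac{k\eta}2 .
\]
Now $\ln\cosh2t=\ln\frac{1+\tanh^2t}{1-\tanh^2t}\ge\tanh^2t$. Moreover, log-concavity of $\tanh$ and \eqref{rrange} give $\tanh^2(k\eta/4)\ge r$. Hence $(\ell\rho)^2e^r\le1$, and \eqref{Egoal} holds.

\smallskip\noindent\textbf{Case $y>2s^2$.}
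Here $2s^2<y\le r<(1-s)/(1+s)$, which forces $s<1/2$. The function $s^2(1-s)/(1+s)$ increases on $[0,1/2]$, so $ys^2\le1/12$. Also $ks^{k-4}\le4$. It follows that
\[
(1+ys^{\ell-1})^k\le\exp(kys^{k-2})\le e^{1/3}<3/2 .
\]
Then \eqref{E} gives
\[
E\le\frac{1+3s^k}{1+2s^k}+(y-s^2)^k\le1+s^4+(r-s^2)^k .
\]
Put $\tau=s^2/r<1/2$. We have $s^4\le\tau r^2/2$ and $(r-s^2)^k\le(1-\tau)r^k$. So $E-1$ is at most a convex combination of $r^2/2$ and $r^k$, and \eqref{Egoal} holds again.
\end{proof}

Lemma~\ref{key} is now proved.

\section{More precise threshold behavior}\label{precise}

Corollary~\ref{law} requires only that $\ex Z_w\to\infty$, however slowly. This lets us locate $D$ to within a bounded window.

\begin{proof}[Proof of Theorem~\ref{sharp}]
Part (b) is Corollary~\ref{law}. For part (a), put $\gamma=g'(\as)>0$ and
\[
w^*=\as n+\frac{\ln n}{2\gamma}.
\]
Taylor's theorem gives $ng(w^*/n)=\frac12\ln n+o(1)$. Choose $\varepsilon>0$ so that $[\as-\varepsilon,\as+\varepsilon]\subset(0,1/2)$ and $g'\ge\gamma/2$ on this interval. By \eqref{first}, for admissible $w$ with $|w/n-\as|\le\varepsilon$,
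\begin{align*}
\ex Z_w&=O\bigl(e^{-\gamma(w^*-w)/2}\bigr)&&\text{if }w\le w^*,\\
\ex Z_w&=\Omega\bigl(e^{\gamma(w-w^*)/2}\bigr)&&\text{if }w\ge w^*.
\end{align*}

Let $t_n\to\infty$, with $t_n\le\ln n$. The first estimate and \eqref{lower} give
\[
\pr(D\le w^*-t_n)=O(e^{-\gamma t_n/2})+o(1)=o(1).
\]
Next, let $w$ be the least admissible integer that is at least $w^*+t_n$. The second estimate shows that $\ex Z_w\to\infty$. By Corollary~\ref{law}, with high probability $D\le w\le w^*+t_n+2$. Since $t_n$ may grow arbitrarily slowly, $D-w^*$ is bounded in probability.
\end{proof}

We close by transferring the results to two other common models.

\begin{remark}\label{simple}
Theorems~\ref{main} and~\ref{sharp}(a) hold for a uniformly random 0--1 matrix with column sums $d$ and row sums $k$.
\end{remark}

\begin{proof}
This model is the socket model conditioned on $N_1=0$. By Lemma~\ref{cycles}, that event has probability $e^{-\lambda_1}+o(1)$, which is bounded away from 0.
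\end{proof}

In Gallager's original ensemble, $k$ divides $n$ and the checks form $d$ independent layers. Each layer is a uniformly random partition of the variables into $n/k$ checks. Here the admissible weights are the even ones.

\begin{remark}\label{layered}
Theorems~\ref{main} and~\ref{sharp}(a) hold for Gallager's ensemble.
\end{remark}

\begin{proof}
The estimates of Lemma~\ref{small} apply to one layer at a time, and their product over the layers gives the same final bounds. Formula \eqref{exact} becomes
\[
\ex Z(\mu)=\binom n{n\mu}^{1-d}\bigl([z^{n\mu}]\,\Phi(z)^{n/k}\bigr)^d .
\]
The exponent is again $G(\mu)$, so Lemma~\ref{key} applies unchanged. By \eqref{LLT}, we still have $\ex Z_w=\Theta(n^{-1/2})e^{ng(w/n)}$. The prefactor in \eqref{term} at $\beta=\a^2$ becomes $(2\pi nV^2)^{-1/2}(1+\ell\rho^2)^{-d/2}$. The limit in Corollary~\ref{second} is therefore
\begin{equation}\label{layerlimit}
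(1+\ell\rho^2)^{-(d-1)/2}\bigl(1-(d-1)\ell\rho^2\bigr)^{-1/2}.
\end{equation}

In the count of Lemma~\ref{cycles}, consecutive checks of a cycle must now lie in different layers. The factor $(d-1)^j$ is thus replaced by the number of proper $d$-colorings of a $j$-cycle. For $j\ge2$ this gives
\[
\lambda_j=\frac{\ell^j\bigl((d-1)^j+(-1)^j(d-1)\bigr)}{2j},\qquad\delta_j=\rho^j,
\]
and there are no cycles with $j=1$. Then $\exp(\sum_j\lambda_j\delta_j^2)$ equals \eqref{layerlimit}, so Theorem~\ref{SSC} applies. The deductions of Theorems~\ref{main} and~\ref{sharp}(a) are as before.
\end{proof}

\end{document}
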